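# On the passage from reciprocity modulo $p$ to $p$-adic reciprocity for $\mathrm{GL}(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regular algebraic automorphic representations of $\mathrm{GL}_n$ with trivial residual Hecke polynomials, over towers of cyclic extensions of a totally real field. These fields need not be CM. For every $n$ and every prime $p$, we prove that two statements are equivalent: all these representations have $p$-adic Galois representations, and the reductions modulo $p$ of their Hecke algebras carry Galois determinants. The equivalence persists when local–global compatibility, up to semisimplification and away from $p$, is imposed on both sides. The main step is an unconditional potential automorphy theorem modulo $p^k$ that uses only cyclic extensions and assumes neither self-duality nor oddness. We do not prove either of the two equivalent statements over any new field.

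## 1. Introduction

### 1.1. Results

Fix an integer $n\ge 2$, a prime $p$ and an isomorphism $\mathbb C\simeq\overline{\mathbb Q}_p$. Number fields are subfields of $\overline{\mathbb Q}$. The letter $S$ denotes a finite set of rational primes containing $p$. We write $G_{L,S}$ for the Galois group of the maximal extension of $L$ unramified outside $S$ and $\infty$. The letter $\mathcal O$ denotes the ring of integers of a sufficiently large finite extension $E$ of $\mathbb Q_p$, and $\varpi$ a uniformizer.

Let $\Pi$ be an isobaric automorphic representation of $\mathrm{GL}_n(\mathbb A_L)$. Let $w\nmid p$ be a finite place of $\overline{\mathbb Q}$, and let $\sigma$ belong to the Weil group $W_{L_w}\subset G_L$. We set
$$P_\sigma(\Pi)=\det\Big(X-\mathrm{rec}\big(\Pi_w\otimes|\det|^{(1-n)/2}\big)(\sigma)\Big)\in\overline{\mathbb Q}_p[X].$$
When $\Pi$ is regular algebraic, one expects these to be the characteristic polynomials of a representation of $G_L$.

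For base changes from $\mathrm U(3)$, Blasius and Rogawski proved this at the good places. Bellaïche [B] proved it at the remaining places, for a set of primes $p$ of density one. The conjugate self-dual case is now known in every rank, with monodromy [Ca]. Without self-duality one has the following.

**Theorem 1** (Harris–Lan–Taylor–Thorne [HLTT], Scholze [Sc], Varma [V]). *Let $L$ be totally real or CM, and let $\Pi$ be cuspidal and regular algebraic. There is a continuous representation $\rho:G_L\to\mathrm{GL}_n(\overline{\mathbb Q}_p)$ such that $\det(X-\rho(\sigma))=P_\sigma(\Pi)$ for all $w\nmid p$ and all $\sigma\in W_{L_w}$.*

Over CM fields, compatibility for torsion classes and at $p$ is treated in [He] and [AHTW]. Over a general number field, even the existence of $\rho$ is open. Some methods that apply to such fields, notably Smith theory [TV], work only in characteristic $p$. It is therefore natural to ask whether reciprocity in characteristic $p$ already implies reciprocity in characteristic zero. We show that it does for residually trivial representations over solvable fields.

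We treat two versions at once. In the *strong* version, a *test element* for $(L,S)$ is any pair $(w,\sigma)$ as above. In the *weak* version we also require that $w$ not lie above $S$. One version is fixed throughout, and we omit $w$ from the notation.

Let $\mathcal A(L,S)$ be the set of regular algebraic isobaric representations $\Pi$ of $\mathrm{GL}_n(\mathbb A_L)$ that are unramified outside $S$ and satisfy, for some $\mathcal O$ and every test element $\sigma$,
$$P_\sigma(\Pi)\in\mathcal O[X],\qquad P_\sigma(\Pi)\equiv (X-1)^n \pmod\varpi .$$
A continuous representation of $G_{L,S}$ is *attached* to $\Pi$ if its characteristic polynomial at each test element $\sigma$ is $P_\sigma(\Pi)$.

For a finite nonempty subset $\Phi\subset\mathcal A(L,S)$, let $\mathbb T(\Phi)\subset\mathcal O^\Phi$ be the $\mathbb Z_p$-algebra generated by the coefficients of the polynomials $P_\sigma=(P_\sigma(\Pi))_{\Pi\in\Phi}$. It is finite flat over $\mathbb Z_p$, and local with residue field $\mathbb F_p$. Consider the following two statements.

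* $\mathrm R(L)$: for every $S$, each $\Pi\in\mathcal A(L,S)$ has an attached representation.
* $\overline{\mathrm R}(L)$: for every $S$ and $\Phi$, there is a continuous $n$-dimensional determinant of $G_{L,S}$ with values in $\mathbb T(\Phi)/p\mathbb T(\Phi)$ whose characteristic polynomial at each test element $\sigma$ is $P_\sigma$.

Determinants are meant in the sense of Chenevier [Ch]. The second statement involves only finite $\mathbb F_p$-algebras. It is a characteristic $p$ form of the usual expectation that Hecke algebras carry Galois representations (compare [CG]).

Call $L/K$ a *cyclic tower* if it is obtained by finitely many successive cyclic extensions. Call a number field *solvable* if it is a cyclic tower over a totally real field.

**Theorem 2.** *Let $K$ be a solvable number field. The following are equivalent.*

1. *$\mathrm R(L)$ holds for every cyclic tower $L/K$.*
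2. *$\overline{\mathrm R}(L)$ holds for every cyclic tower $L/K$.*

Statement 2 must hold on all of $\mathbb T(\Phi)/p\mathbb T(\Phi)$. Our proof does not allow a further quotient by a nilpotent ideal.

**Corollary.** *Assume the weak version of $\overline{\mathrm R}(L)$ for all solvable $L$. Let $K$ be contained in a solvable Galois extension of a totally real field; any field of degree at most $4$ is an example. Let $\pi$ be a regular algebraic cuspidal representation of $\mathrm{GL}_n(\mathbb A_K)$, unramified outside $S$. Suppose that its Hecke polynomials outside $S$ lie in $\mathcal O[X]$ and reduce to those of a representation $\bar\rho:G_{K,S}\to\mathrm{GL}_n(\overline{\mathbb F}_p)$ with solvable image. Then $\pi$ acquires a $p$-adic Galois representation after a solvable base change.*

*Proof.* Choose a solvable Galois extension $L$ of the totally real field that contains $K$ and the splitting field of $\bar\rho$. Then $L/K$ is a cyclic tower and $\pi_L\in\mathcal A(L,S)$. Apply Theorem 2 to $L$. ∎

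### 1.2. Method

As in Taylor's thesis [T] and in [B], we compare $\Pi$ modulo $p^k$ with forms for which the answer is known. Apart from sums of Hecke characters, these forms come from the following theorem.

**Theorem 3** (Harris–Taylor [HT, Thm. VII.1.9], Taylor–Yoshida [TY]). *Let $F$ be a CM field. Let $Y$ be a regular algebraic, conjugate self-dual, cuspidal representation of $\mathrm{GL}_n(\mathbb A_F)$ that is square integrable at some finite place. There is a continuous semisimple $p$-adic representation $\rho_Y$ of $G_F$ whose Frobenius-semisimplified Weil–Deligne representation at each $w\nmid p$ is $\mathrm{rec}(Y_w\otimes|\det|^{(1-n)/2})$. It is de Rham, with Hodge–Tate weights given by the infinitesimal character of $Y$.*

The starting point is elementary (Lemma 2.2). Suppose that $\Pi$ is congruent modulo $p^k$ to a point of a Hecke algebra all of whose forms have Galois representations. Then $\overline{\mathrm R}$ provides a determinant for $\Pi$ modulo $p^{k+1}$.

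Such congruences need not exist over $K$, so we create them by base change. The resulting determinant then lives only on an open subgroup of $G_K$. The first proposition allows us to return to $K$.

**Proposition 1.** *Let $K$ be any number field, and assume $\overline{\mathrm R}(L)$ for every cyclic tower $L/K$. Let $\Pi\in\mathcal A(K,S)$ and $k\ge1$. There is a finite $p$-group quotient $\Gamma_k$ of $G_{K,S}$ such that $P_\sigma(\Pi)\bmod p^k$ depends only on the image of the test element $\sigma$ in $\Gamma_k$.*

The second proposition produces the congruences, and is unconditional.

**Proposition 2.** *Let $K$ be solvable, let $\Gamma$ be a finite $p$-group quotient of $G_{K,S}$, and let $D$ be an $n$-dimensional determinant of $\Gamma$ with values in $\mathcal O/p^k$. There exist:*

* *a cyclic tower $L/K$ such that $G_L\to\Gamma$ is surjective;*
* *a set $S'\supset S$ and a finite set $\Phi\subset\mathcal A(L,S')$ of cuspidal representations having attached Galois representations;*
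* *a ring homomorphism $\mathbb T(\Phi)\to\mathcal O/p^k$ that sends each $P_\sigma$ to the characteristic polynomial of $\sigma$ under $D$.*

We obtain $L$ as the fixed field of a subgroup that links $\Gamma$ to the images of auxiliary Galois representations. This adapts the field-crossing device from the proof of Chebotarev's theorem.

There are two difficulties. First, base change is available only along cyclic towers, so the auxiliary representations must have pro-$p$ image. Their images must also be Zariski large. We obtain them from congruences with the constant function on a definite unitary group (§3).

Second, $D$ need not lift to characteristic zero, so one auxiliary form is not enough. We use many Galois conjugates of a single form to approximate a jet of high order on a space of matrices. The Zariski–Nagata theorem then shows that this jet determines $D$ (§5).

## 2. Notation and background

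### 2.1. Base change

Let $L/K$ be a cyclic tower. Every isobaric representation $\Pi$ of $\mathrm{GL}_n(\mathbb A_K)$ has an isobaric base change $\Pi_L$. At every place, the parameter of $\Pi_L$ is the restriction of that of $\Pi$ ([AC, Ch. 3, Thms. 4.2 and 5.1] and [HT, Lemma VII.2.6]).

Hence, if $\Pi\in\mathcal A(K,S)$ and $S'\supset S$, then $\Pi_L\in\mathcal A(L,S')$ and $P_\sigma(\Pi_L)=P_\sigma(\Pi)$ for every test element $\sigma$ of $(L,S')$.

Every subgroup of a finite $p$-group is subnormal. So every subextension of a finite Galois $p$-extension is a cyclic tower.

### 2.2. Determinants

All determinants have dimension $n$. We write $\Lambda_j(g)$, $1\le j\le n$, for the coefficients of the characteristic polynomial of $g$. We use the following results of [Ch].

**(D1)** ([Ch, Lemma 1.12, Cor. 1.14].) The value $D(\sum t_ig_i)$ is a universal integral polynomial in the $t_i$ and in the $\Lambda_j$ of products of the $g_i$. So a determinant of a group is determined by its characteristic polynomials. It takes values in any subring containing their coefficients, and it descends to any quotient group through which they factor.

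**(D2)** ([Ch, Prop. 3.3, Lemma 3.8].) The continuous determinants of $G_{L,S}$ that lift the trivial one are classified by a profinite local $\mathbb Z_p$-algebra, topologically generated by the $\Lambda_j(g)$. They all factor through the maximal pro-$p$ quotient of $G_{L,S}$.

**(D3)** ([Ch, Prop. 1.6].) The determinants of a $\mathbb Z_p$-algebra are classified by the abelianization of its $n$-th divided power. For the group algebra of a finite abelian group $C$, this ring is $(\mathbb Z_p[C]^{\otimes n})^{\mathfrak S_n}$, and the universal determinant is $x\mapsto x^{\otimes n}$.

**(D4)** (Donkin, Zubkov, Vaccarino; [Ch, Thm. 1.15].) Let $X_1,\dots,X_r$ be generic $n\times n$ matrices. The determinants of the free algebra $\mathbb Z_p\langle x_1,\dots,x_r\rangle$ are classified by the $\mathbb Z_p$-algebra $\mathcal P$ generated by the $\Lambda_j$ of the words in the $X_i$. The universal determinant is that of the representation $x_i\mapsto X_i$.

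**(D5)** ([Ch, Thm. A, Ex. 2.34].) Over an algebraically closed field, a determinant comes from a semisimple representation. Over $\overline{\mathbb Q}_p$, this representation is continuous if the determinant is.

### 2.3. Domination

Let $H$ be a monoid and $\Psi=(\rho_1,\dots,\rho_m)$ a family of representations $H\to\mathrm{GL}_n(\mathcal O)$. Let $B(\Psi)\subset\mathcal O^m$ be the $\mathbb Z_p$-algebra generated by the coefficients of their characteristic polynomials.

Let $D$ be a determinant of $H$ with values in a $\mathbb Z/p^k$-algebra $A$. We say that $\Psi$ *dominates* $D$ if there is a ring homomorphism $B(\Psi)\to A$ that respects characteristic polynomials. Equivalently, every polynomial relation over $\mathbb Z_p$ among the $\Lambda_j(h)$ that holds for all the $\rho_i$ also holds for $D$.

If $\Psi$ consists of representations attached to the members of $\Phi\subset\mathcal A(L,S)$, then $B(\Psi)=\mathbb T(\Phi)$. Indeed, $\mathbb T(\Phi)$ is closed, and the test elements are dense by Chebotarev's theorem.

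**Lemma 2.1.** *Suppose that $\Psi$ dominates $D$. There is an integer $M$ with the following property. Let $\Psi'=(\rho'_1,\dots,\rho'_m)$ be representations of a monoid $H'$ over $\mathcal O$, and let $D'$ be a determinant of $H'$ with values in $A$. Suppose that for each $h'\in H'$ there is an $h\in H$ such that*

* *$\rho'_i(h')\equiv\rho_i(h)\pmod{p^M}$ for all $i$, and*
* *$h'$ under $D'$ and $h$ under $D$ have the same characteristic polynomial.*

*Then $\Psi'$ dominates $D'$.*

*Proof.* Since $B(\Psi)$ is a submodule of the finite $\mathbb Z_p$-module $\mathcal O^m$, we can choose $M$ with $B(\Psi)\cap p^M\mathcal O^m\subset p^kB(\Psi)$.

Take a relation satisfied by $\Psi'$, and replace each $h'$ in it by a corresponding $h$. Its value on $\Psi$ lies in $B(\Psi)\cap p^M\mathcal O^m$, so it maps to $0$ in $A$. This image is also the value of the original relation on $D'$. ∎

### 2.4. Gaining a power of $p$

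We say that a continuous determinant of $G_{L,S}$ with values in $\mathcal O/p^k$ *matches* $\Pi$ if its characteristic polynomial at each test element $\sigma$ is $P_\sigma(\Pi)\bmod p^k$. Taking $\Phi=\{\Pi\}$ in $\overline{\mathrm R}(L)$ gives such a determinant for $k=1$.

**Lemma 2.2.** *Assume $\overline{\mathrm R}(L)$. Let $\Pi\in\mathcal A(L,S)$, and let $\Phi\subset\mathcal A(L,S)$ be a finite set whose members have attached representations. Suppose that a homomorphism $\theta:\mathbb T(\Phi)\to\mathcal O/p^k$ sends each $P_\sigma$ to $P_\sigma(\Pi)\bmod p^k$. Then some determinant matches $\Pi$ modulo $p^{k+1}$.*

*Proof.* Put $T=\mathbb T(\Phi\cup\{\Pi\})$, and let $\alpha:T\to\mathcal O$ and $\beta:T\to\mathbb T(\Phi)$ be the two projections. Comparing on generators gives $\alpha\equiv\theta\beta\pmod{p^k}$.

Let $R$ be the universal ring of (D2). Let $C\subset R\times T$ be the closed subalgebra generated by the pairs of corresponding coefficients at test elements. By compactness and Chebotarev's theorem, $C$ surjects onto both factors. So $J=\{t\in T:(0,t)\in C\}$ is an ideal of $T$.

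There is a continuous map $R\to T/J$. It gives a determinant over $T/J$ with characteristic polynomials $P_\sigma$. Conversely, suppose that a quotient $T'$ of $T$ carries such a determinant. Then the two resulting maps $C\to T'$ agree, so $J$ maps to zero in $T'$.

By $\overline{\mathrm R}(L)$, the quotient $T/pT$ carries such a determinant, so $J\subset pT$. By (D1), so does $\mathbb T(\Phi)$, and hence $\beta(J)=0$.

Now let $pt\in J$. Since $\mathbb T(\Phi)$ is torsion-free, $\beta(t)=0$, and therefore $\alpha(t)\in p^k\mathcal O$. Thus $\alpha(J)\subset p^{k+1}\mathcal O$. Push the determinant forward along $T/J\to\mathcal O/p^{k+1}$. ∎

## 3. Existence of auxiliary representations with large pro-$p$ image

### 3.1. Statement

**Proposition 3.1.** *Let $K$ be a solvable field containing $\mu_p$ and an imaginary quadratic field $E_0$ in which $p$ splits. Let $S$ be given, and let $m>\max(p,[K:\mathbb Q])$ be prime. There exist:*

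* *a cyclic extension $K'/K$ of degree $m$;*
* *a set $S'\supset S$ and a representation $Y\in\mathcal A(K',S')$ with an attached representation $\rho:G_{K',S'}\to\mathrm{GL}_n(\mathcal O)$;*
* *a finite place $u$ of $K'$, split over $K$ and not above $S$;*

*such that:*

1. *$\rho\equiv1\pmod\varpi$;*
2. *the Zariski closure of the image of $\rho$ contains $\mathrm{SL}_n$;*
3. *$Y_u$ is an unramified twist of the Steinberg representation, and $\rho(I_u)$ is an infinite unipotent group;*
4. *$\rho$ is unramified at the other conjugates of $u$ over $K$.*

### 3.2. A congruence with the constant function

Write $K$ as a cyclic tower over a totally real field $F_0$. Let $Q$ be a cyclic extension of $\mathbb Q$ of degree $m$. It is totally real because $m$ is odd. Put
$$F^+=F_0Q,\qquad F=F^+E_0,\qquad K'=KQ.$$
Then $K'/F$ is a cyclic tower, and $\mathrm{Gal}(K'/K)\simeq\mathrm{Gal}(F^+/F_0)$ has order $m$.

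Choose a prime $q\notin S$ that splits completely in $K'$, and a place $v_0\mid q$ of $F^+$. Let $\Sigma$ consist of $v_0$ and possibly one more place of $F^+$, split in $F$ and prime to $pq$. We make the choice so that $n[F^+:\mathbb Q]/2+\#\Sigma$ is even when $n$ is even.

There is then a unitary group $\mathbf G$ over $F^+$, defined by a division algebra of degree $n$ over $F$, with the following properties [CHT, §3.3]:

* it is compact at infinity;
* it is quasi-split at the finite places outside $\Sigma$;
* at each place of $\Sigma$, it is the multiplicative group of a division algebra.

We use the base change of Clozel and Labesse, followed by the Jacquet–Langlands correspondence ([L, Appendix A], [HT, §§VI.1–VI.2]; see also the proof of [CHT, Prop. 3.3.4]). An automorphic representation of $\mathbf G$ transfers to a discrete conjugate self-dual representation of $\mathrm{GL}_n(\mathbb A_F)$. The transfer has the corresponding infinitesimal character, and the same components at the split places outside $\Sigma$. If it is cuspidal, its components above $\Sigma$ are the square-integrable Jacquet–Langlands transfers.

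Choose integers $\lambda_1>\dots>\lambda_n$, with $\lambda_1-\lambda_2\ne\lambda_{n-1}-\lambda_n$ if $n\ge3$. Consider the algebraic representation of $\mathrm{Res}_{F^+/\mathbb Q}\mathbf G$ with highest weight $\lambda$ at each embedding of $F$ extending a fixed embedding of $E_0$. Let $V$ be an $\mathcal O$-lattice in it.

Choose a level $\mathcal U$ that is maximal compact at $\Sigma$ and at all places above $q$. Take its component at $p$ to be torsion-free, to preserve $V$, and to act trivially on $V/\varpi$.

The arithmetic stabilizers are finite and torsion-free, hence trivial. So the $V$-valued algebraic modular forms of level $\mathcal U$ form a free $\mathcal O$-module. Its reduction modulo $\varpi$ is the space of all functions
$$\mathbf G(F^+)\backslash\mathbf G(\mathbb A_{F^+}^\infty)/\mathcal U\longrightarrow V/\varpi ,$$
which contains the constants.

By the Deligne–Serre lifting lemma, there is an automorphic representation of this weight and level whose Hecke polynomial at almost every split place $w$ is congruent to $\prod_{i=0}^{n-1}(X-(\mathrm Nw)^i)$. Let $Y_0$ be its transfer to $\mathrm{GL}_n(\mathbb A_F)$.

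The entries of the infinitesimal character of $Y_0$ differ from one another by at least $2$. The classification of the residual spectrum [MW] therefore shows that $Y_0$ is cuspidal. It is an unramified twist of the Steinberg representation above $v_0$, and it is unramified at the other places above $q$.

### 3.3. Proof of Proposition 3.1

Apply Theorem 3 to $Y_0$. Put $Y=(Y_0)_{K'}$ and $\rho=\rho_{Y_0}|_{G_{K'}}$, and choose $u\mid v_0$. The group $\mathrm{Gal}(K'/K)$ moves $v_0$ freely. This gives (3) and (4), and shows that $\rho(I_u)$ contains a unipotent element with a single Jordan block.

Since $\mu_p\subset K'$, the congruence of §3.2 and Chebotarev's theorem show that every characteristic polynomial of $\rho$ reduces to $(X-1)^n$. Thus $Y\in\mathcal A(K',S')$ for large $S'$.

In a suitable basis, the reduction of $\rho$ is upper triangular unipotent. Adjoin $\varpi^{1/n}$, and conjugate by a diagonal matrix so that the $(i,j)$ entry is multiplied by $\varpi^{(j-i)/n}$. This gives (1) for the new uniformizer.

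The identity component of the Zariski closure of the image is reductive and contains a unipotent element with one Jordan block. It therefore acts irreducibly. By [K, Thm. 11.6], its derived group is one of $\mathrm{SL}_n$, $\mathrm{Sp}_n$, $\mathrm{SO}_n$, $G_2$ (with $n=7$), or the image of $\mathrm{Sym}^{n-1}\mathrm{SL}_2$.

Suppose that it is not $\mathrm{SL}_n$. Then $n\ge3$, and $\rho$ is self-dual up to twist on an open subgroup. So the Hodge–Tate weights at each embedding are symmetric about their mean. Our choice of $\lambda$ excludes this, which proves (2). ∎

## 4. Proof of Proposition 1

Let $G$ be the maximal pro-$p$ quotient of $G_{K,S}$. For an open subgroup $H\subset G$, let $K_H$ be its fixed field. Then $K_H/K$ is a cyclic tower, and $H$ is the maximal pro-$p$ quotient of $G_{K_H,S}$.

Call $H$ *$k$-good* if some determinant matches $\Pi_{K_H}$ modulo $p^k$. By (D2), such a determinant factors through $H$.

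**Lemma 4.1.** *For every $k\geq1$, each $g\in G$ lies in a $k$-good open subgroup.*

*Proof.* The group $G$ is $1$-good. Suppose that $H\ni g$ is $k$-good, with determinant $D$. Let $H_0$ be an open normal subgroup of $H$ such that $D$ factors through $H/H_0$. Put $H'=\langle g\rangle H_0$ and $L=K_{H'}$. On $G_{L,S}$, the determinant $D$ factors through the cyclic $p$-group $C=H'/H_0$.

The ring $(\mathbb Z_p[C]^{\otimes n})^{\mathfrak S_n}$ embeds in a product of copies of $\overline{\mathbb Q}_p$, indexed by the $n$-tuples of characters of $C$. By (D3), $D$ is therefore dominated by the family of all sums $\chi_1\oplus\dots\oplus\chi_n$ of characters of $C$.

Let $\varepsilon$ be the cyclotomic character, and put $a_i=(i-1)(p-1)p^M$. Then $\varepsilon^{a_i}\equiv1\pmod{p^M}$. By Lemma 2.1, for large $M$ the representations
$$\chi_1\varepsilon^{-a_1}\oplus\dots\oplus\chi_n\varepsilon^{-a_n}$$
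of $G_{L,S}$ also dominate $D$. By class field theory, they are attached to the isobaric sums
$$\chi_1|\cdot|^{\frac{n-1}2-a_1}\boxplus\dots\boxplus\chi_n|\cdot|^{\frac{n-1}2-a_n}.$$
The $a_i$ are distinct, so these sums are regular algebraic and belong to $\mathcal A(L,S)$. Lemma 2.2 now shows that $H'$ is $(k+1)$-good. ∎

By compactness, finitely many $k$-good subgroups $H_1,\dots,H_s$ cover $G$. Choose an open normal subgroup $N\subset G$, contained in every $H_i$, such that the determinant on $H_i$ factors through $H_i/N$.

Two test elements with the same image in $G/N$ map into a common $H_i$, and have the same characteristic polynomial there. So $\Gamma_k=G/N$ has the required property. ∎

## 5. Proof of Proposition 2

Choose an imaginary quadratic field $E_0$ in which $p$ splits and which ramifies at some prime outside $S$ that is unramified in $K$. Replacing $K$ by $KE_0(\mu_p)$ preserves the surjectivity of $G_K\to\Gamma$. We may therefore assume that Proposition 3.1 applies to $K$.

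Write $A$ for the coefficient ring of $D$. It stays fixed when we enlarge $\mathcal O$ below.

### 5.1. Reduction to a condition of finite order

Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$, with $r\geq 1$. Let $\mathcal R$ be the polynomial ring over $\mathbb Z_p$ in the entries of generic matrices $X_1,\dots,X_r$. Let $\mathfrak m\subset\mathcal R$ be the ideal generated by $p$ and these entries.

The ring $\mathcal P$ of (D4) is a graded subring of $\mathcal R$. Pulling back $D$ along $x_j\mapsto\gamma_j-1$ gives a homomorphism $\theta_D:\mathcal P\to A$.

**Lemma 5.1.** *There is an integer $N\ge 1$ such that $\theta_D(\mathcal P\cap\mathfrak m^N)=0$.*

*Proof.* The ring $\mathcal P$ is generated by the homogeneous elements $\Lambda_j(\omega)$, where $\omega$ runs over the nonempty words in the $X_i$.

The augmentation ideal of $A[\Gamma]$ is nilpotent, so $\theta_D$ kills the generators that come from long words. Since $\Gamma$ is a $p$-group, (D5) shows that $D$ is residually trivial. So $\theta_D$ sends every generator into the maximal ideal of $A$, which is nilpotent. Hence $\theta_D$ kills $\mathcal P_d$ for all $d\ge d_0$, for some $d_0$.

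If $f\in\mathcal P\cap\mathfrak m^N$ and $d<d_0\le N$, then the component $f_d$ lies in $\mathcal P_d\cap p^{N-d}\mathcal R_d$. For large $N$, this intersection is contained in $p^k\mathcal P_d$. ∎

Fix such an $N$. Choose a prime $m>\max(p,[K:\mathbb Q])$ that also exceeds the dimension of the space of polynomials of degree less than $N$ in $rn^2$ variables. Let $K'$, $Y$, $\rho$ and $u$ be given by Proposition 3.1.

### 5.2. Moving the conjugates independently

Let $\mathcal G$ be the Galois group over $K$ of the smallest Galois extension containing $K'$ and the fields cut out by $\Gamma$ and $\rho$. Let $\mathcal G'$ be the subgroup fixing $K'$. It is a pro-$p$ group, and it has index $m$ in $\mathcal G$.

By the Schur–Zassenhaus theorem, $\mathcal G=\mathcal G'\rtimes\langle\tau\rangle$ with $\tau$ of order $m$. For $i\in\mathbb Z/m$, put
$$\rho_i(g)=\rho(\tau^ig\tau^{-i})\qquad(g\in\mathcal G').$$
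The representation $\rho_i$ is attached to a Galois conjugate $Y_i$ of $Y$.

The image of $\tau$ in $\Gamma$ is trivial. Since $m$ is prime to $p$, taking $\tau$-fixed points preserves surjections of pro-$p$ groups. So each $\gamma_j$ lifts to an element $g_j\in\mathcal G'$ that commutes with $\tau$. It follows that
$$a_j:=\rho_i(g_j)$$
does not depend on $i$. Moreover $a_j\equiv1\pmod\varpi$.

Let $\mathcal N$ be the closed normal subgroup of $\mathcal G'$ generated by inertia at $u$, and put $U=\rho(\mathcal N)$. The group $\tau^{-i}\mathcal N\tau^i$ has image $U$ under $\rho_i$. It has trivial image in $\Gamma$, because $u$ is not above $S$. It also has trivial image under each $\rho_{i'}$ with $i'\ne i$, by Proposition 3.1(4). Multiplying $g_j$ by elements of these $m$ groups gives the following.

**Lemma 5.2.** *For any family of elements $u_{ij}\in U$, there are elements $h_j\in\mathcal G'$ lifting $\gamma_j$ such that $\rho_i(h_j)=a_ju_{ij}$ for all $i$ and $j$.* ∎

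Let $\mathfrak u\subset M_n(E)$ be the Lie algebra over $\mathbb Q_p$ of the compact group $U$. It contains a nonzero nilpotent element, and it is normalized by the image of $\rho$. By Proposition 3.1(2), its $E$-span contains $\mathfrak{sl}_n$.

Thus $\mathfrak g=\mathfrak u+\mathbb Q_p\cdot1$ spans $M_n(E)$ over $E$. Being a $\mathbb Q_p$-subspace, it is therefore Zariski dense in $M_n$.

### 5.3. Approximating a jet

Put $a=(a_1,\dots,a_r)$. Products and exponentials of $r$-tuples are taken componentwise.

By Zariski density and the choice of $m$, there are $Z_1,\dots,Z_m\in\mathfrak g^r$ such that no nonzero polynomial of degree less than $N$ over $E$ vanishes at all the points $aZ_i$. Scaling the $Z_i$ by a common power of $p$, we may assume that they are integral. For large $t$, put
$$z_i(t)=a\exp(p^tZ_i).$$

**Lemma 5.3.** *For $t$ large enough, the following holds. If $f\in\mathcal R$ and $f(z_i(t)-1)\equiv0\pmod{p^{tN}}$ for all $i$, then $f\in\mathfrak m^N$.*

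*Proof.* Put $b=a-1$. Write $f(b+W)=\sum_df_d(W)$, with $f_d\in\mathcal O[W]$ homogeneous of degree $d$.

We have $z_i(t)-a=p^tW_i(t)$, where $W_i(t)$ is integral for large $t$ and tends to $aZ_i$. By hypothesis, the polynomial $\sum_{d<N}p^{td}f_d$ takes values in $p^{tN}\mathcal O$ at all the $W_i(t)$.

On polynomials of degree less than $N$, evaluation at the points $W_i(t)$ converges to an injective linear map. So there is a constant $c$, independent of $f$ and of large $t$, such that $p^{td}f_d\equiv0\pmod{p^{tN-c}}$ for $d<N$. In particular,
$$f_d\equiv0\pmod{p^{t-c}}\qquad(d<N).$$

Let $\mathrm j:\mathcal R\to\mathcal O[W]/(W)^N$ be the Taylor expansion at $b$. Its target is a finite $\mathbb Z_p$-module. For large $t$, every element of $\mathrm j(\mathcal R)$ divisible by $p^{t-c}$ in the target therefore lies in $p^N\mathrm j(\mathcal R)$. Hence
$$f\in\ker\mathrm j+p^N\mathcal R .$$

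It remains to show that $\ker\mathrm j\subset\mathfrak m^N$. Let $\mathfrak p\subset\mathcal R$ be the kernel of evaluation at $b$. Since $b\equiv0\pmod\varpi$, we have $\mathfrak p\subset\mathfrak m$.

The extension $E/\mathbb Q_p$ is separable, so extending scalars to $E$ does not change orders of vanishing. Thus $\ker\mathrm j$ is the symbolic power $\mathfrak p^N\mathcal R_{\mathfrak p}\cap\mathcal R$.

The Zariski–Nagata theorem [N, Thm. 38.3] states that, in a regular local ring, the $N$-th symbolic power of a prime ideal lies in the $N$-th power of the maximal ideal. Applied to $\mathcal R_{\mathfrak m}$, it gives $\ker \mathrm j\subset\mathfrak m^N\mathcal R_{\mathfrak m}\cap\mathcal R=\mathfrak m^N$. ∎

Fix such a $t$, large enough that the $j$-th component of $z_i(t)$ can be written as
$$a_ju_{ij}c_{ij},\qquad u_{ij}\in U,\quad c_{ij}\in1+p\mathbb Z_p .$$
Put $s=tN$, and enlarge $\mathcal O$ so that it contains $\mu_{p^s}$.

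Let $H$ be the free monoid on $e_1,\dots,e_r$, mapped to $\Gamma$ by $e_j\mapsto\gamma_j$. For $i\in\mathbb Z/m$ and $\zeta\in\mu_{p^s}^r$, define a representation $\alpha_{i,\zeta}$ of $H$ by
$$\alpha_{i,\zeta}(e_j)=\zeta_ja_ju_{ij}.$$

**Lemma 5.4.** *The family $(\alpha_{i,\zeta})$ dominates the pullback of $D$ to $H$.*

*Proof.* Take a polynomial relation among coefficients of characteristic polynomials that holds for every $\alpha_{i,\zeta}$. Evaluating it on the representation $e_j\mapsto1+X_j$ gives an element $f\in\mathcal P$. The value of the relation on $D$ is $\theta_D(f)$.

For each $i$, the polynomial
$$f(T_1a_1u_{i1}-1,\dots,T_ra_ru_{ir}-1)\in\mathcal O[T_1,\dots,T_r]$$
vanishes on $\mu_{p^s}^r$. By division, it lies in the ideal generated by the monic polynomials $T_j^{p^s}-1$.

Since $c_{ij}^{p^s}\equiv1\pmod{p^s}$, substituting $T_j=c_{ij}$ gives $f(z_i(t)-1)\equiv0\pmod{p^{tN}}$. Lemmas 5.3 and 5.1 now show that $\theta_D(f)=0$. ∎

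### 5.4. End of the proof

Let $M$ be the integer given by Lemma 2.1 for the family $(\alpha_{i,\zeta})$.

The extension with group $\mathcal G$ is ramified at only finitely many places. Choose distinct primes $q_1,\dots,q_r\equiv1\pmod{p^s}$ that are unramified both in it and in $K$. The subfields of degree $p^s$ of the fields $\mathbb Q(\mu_{q_j})$ give a homomorphism
$$\delta:G_{K'}\to(\mathbb Z/p^s)^r .$$
Considering inertia above the $q_j$, we see that $G_{K'}\to\mathcal G'\times(\mathbb Z/p^s)^r$ is surjective.

By Lemma 5.2, we can therefore choose elements $\tilde h_j\in G_{K'}$ lifting $\gamma_j$, such that $\rho_i(\tilde h_j)=a_ju_{ij}$ for all $i$ and $\delta(\tilde h_j)$ is the $j$-th basis vector.

Let $\Gamma^*$ be the image of $G_{K'}$ in
$$\Gamma\times\prod_{i}\mathrm{GL}_n(\mathcal O/p^M)\times(\mathbb Z/p^s)^r .$$
It is a finite $p$-group. Let $L$ be the extension of $K'$ corresponding to the subgroup of $\Gamma^*$ generated by the $\tilde h_j$. Then $L/K$ is a cyclic tower, and $G_L$ surjects onto $\Gamma$.

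For $\zeta\in\mu_{p^s}^r$, put $\chi_\zeta=\prod_j\zeta_j^{\delta_j}$. Define
$$\Phi=\{(Y_i\otimes\chi_\zeta)_L\ :\ i\in\mathbb Z/m,\ \zeta\in\mu_{p^s}^r\}.$$
For large $S'$, this is a subset of $\mathcal A(L,S')$. Each member has a twist of the Steinberg representation as a local component, and so is cuspidal. The attached representations are the $(\rho_i\otimes\chi_\zeta)|_{G_L}$.

Every $h'\in G_L$ has the same image in the finite group $\Gamma^*$ as some positive word in the $\tilde h_j$. Let $h\in H$ be the same word in the $e_j$. Then $h$ and $h'$ have the same image in $\Gamma$, and
$$(\rho_i\otimes\chi_\zeta)(h')\equiv\alpha_{i,\zeta}(h)\pmod{p^M}$$
for all $i$ and $\zeta$.

By Lemmas 5.4 and 2.1, the representations attached to $\Phi$ dominate $D|_{G_L}$. By §2.3, this gives the required homomorphism $\mathbb T(\Phi)\to A$. ∎

## 6. Proof of the main theorem

### 6.1. From $\mathrm R$ to $\overline{\mathrm R}$

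Assume $\mathrm R(L)$. The representations attached to the members of $\Phi$ define a continuous determinant with values in $\mathcal O^\Phi$. By §2.3 and (D1), it takes values in $\mathbb T(\Phi)$. Its reduction modulo $p$ gives $\overline{\mathrm R}(L)$.

### 6.2. From $\overline{\mathrm R}$ to $\mathrm R$

Assume statement 2 of Theorem 2. A cyclic tower over $K$ is again solvable and inherits this assumption. So it is enough to prove $\mathrm R(K)$.

Let $\Pi\in\mathcal A(K,S)$. Choose the quotients $\Gamma_k$ of Proposition 1 so that $\Gamma_{k+1}$ surjects onto $\Gamma_k$. By Chebotarev's theorem, every element of $\Gamma_k$ is the image of a test element. We thus obtain compatible functions
$$\mathbf P_k:\Gamma_k\to(\mathcal O/p^k)[X],\qquad\mathbf P_k(\sigma)=P_\sigma(\Pi)\bmod p^k .$$

We show by induction that $\mathbf P_k$ is the characteristic polynomial function of a determinant $D_k$ of $\Gamma_k$. For $k=1$, this follows from $\overline{\mathrm R}(K)$, Chebotarev's theorem and (D1).

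Suppose that $D_k$ exists, and regard it as a determinant of $\Gamma_{k+1}$. Apply Proposition 2 with $\Gamma=\Gamma_{k+1}$ and $D=D_k$. We obtain $L$, $S'$, $\Phi$ and a homomorphism $\mathbb T(\Phi)\to\mathcal O/p^k$ that sends $P_\sigma$ to $P_\sigma(\Pi_L)\bmod p^k$.

By Lemma 2.2, some determinant $D'$ of $G_{L,S'}$ matches $\Pi_L$ modulo $p^{k+1}$. Its characteristic polynomial function agrees with the pullback of $\mathbf P_{k+1}$ on test elements. By continuity, the two agree everywhere.

The map $G_{L,S'}\to\Gamma_{k+1}$ is surjective. By (D1), $D'$ therefore descends to a determinant $D_{k+1}$ of $\Gamma_{k+1}$ with characteristic polynomials $\mathbf P_{k+1}$. Also by (D1), it takes values in the original ring $\mathcal O/p^{k+1}$. This completes the induction.

The $D_k$ are compatible, again by (D1). Their limit is a continuous determinant of $G_{K,S}$ with values in $\mathcal O$, and its characteristic polynomial at each test element $\sigma$ is $P_\sigma(\Pi)$. By (D5), it comes from a continuous semisimple representation
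$$\rho:G_{K,S}\to\mathrm{GL}_n(\overline{\mathbb Q}_p),$$
which is attached to $\Pi$.

In the strong version, this says that $\rho|_{W_{K_w}}$ and $\mathrm{rec}(\Pi_w\otimes|\det|^{(1-n)/2})$ have the same semisimplification at every finite place $w\nmid p$. ∎
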